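\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Butler's method applied to the Krull--Schmidt problem for integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group. Hindman, Klingler and Odenthal decided whether the Krull--Schmidt theorem holds for $\Z G$-lattices for every $G$ except the dihedral group of order $16$. We prove that it holds for this group, which completes the classification. Following MacQuarrie and Stefano, we use Butler's diagrams to analyze a single lattice with a prescribed property. We also determine the prime powers $n$ for which lattices for the dihedral group of order $2n$ satisfy cancellation.
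\end{abstract}

\section{Introduction}

Let $G$ be a finite group and let $R$ be $\Z$ or the ring $\Z_p$ of $p$-adic integers. By an \emph{$RG$-lattice} we mean an $RG$-module that is finitely generated and free over $R$. The \emph{Krull--Schmidt theorem holds} for $RG$ if every lattice decomposes into indecomposables in only one way, up to isomorphism and order. The ring $RG$ has \emph{cancellation} if $M\oplus X\cong N\oplus X$ implies $M\cong N$ for all lattices $M,N,X$. We write
$$D_{2n}=\langle r,s\mid r^n=s^2=(rs)^2=1\rangle$$
for the dihedral group of order $2n$.

\medskip

Both properties always hold over $\Z_p$, but they can fail over $\Z$. After work of Reiner \cite{Re} on the first property, and of Wiegand \cite{Wi} and Swan \cite{Sw} on the second, Hindman, Klingler and Odenthal proved the following:

\begin{theorem}[{\cite[Theorem 1.6]{HKO}}]\label{HKO}
Let $G$ be a finite group not isomorphic to $D_{16}$. The Krull--Schmidt theorem holds for $\Z G$ if, and only if, $G$ is cyclic of prime order at most $19$, cyclic of order $1$, $4$, $8$ or $9$, the Klein four group, or $D_8$.
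\end{theorem}

To our knowledge the excluded case has remained open since then (see for instance \cite[\S4]{HY}). The $2$-adic lattices for $D_{16}$ are of wild type \cite{Di}, so one cannot hope to decide it by listing them. We show that $D_{16}$ belongs on the list.

\begin{theorem}\label{main}
Let $G=D_{16}$. Then $M\mapsto \Z_2\otimes M$ is a bijection from the isomorphism classes of $\Z G$-lattices to those of $\Z_2G$-lattices. In particular, the Krull--Schmidt theorem holds for $\Z G$.
\end{theorem}

The substance of the theorem is a cancellation property, and we settle this property for a family of dihedral groups.

\begin{theorem}\label{cancel}
Let $n>1$ be a prime power. Then $\Z D_{2n}$ has cancellation if, and only if, $n$ is prime or $n\in\{4,8,9,27\}$.
\end{theorem}

For prime $n$ this goes back to Lee's classification \cite{Le}, and for powers of $2$ other than $8$ it is implicit in Theorem \ref{HKO}. The case $n=9$ and the negative cases may overlap with \cite{Sw}, and we claim no priority for them. As far as we know, the cases $n=8$ and $n=27$ are new. When $n$ is not a prime power we obtain only the failures inherited from quotient groups.

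Our approach comes from MacQuarrie and Stefano \cite{MS}. Butler \cite{BuK,BuA} attached a diagram of finite modules to a lattice in order to study categories of lattices. The idea of \cite{MS} is to fix one lattice and translate a prescribed property of it into conditions on its diagram. Here the property is that the determinants of all automorphisms lie in the kernel of a given character. By duality, this produces a specific endomorphism that factors through a projective lattice. For $D_{16}$ we examine this endomorphism over the quotient $C_2\times C_2$ and over the normal subgroup $C_4$, and the resulting conditions are incompatible. For $D_{32}$ the diagram has room for one more submodule, and a lattice with the property exists.

\section{Preliminaries}

From now on $G=D_{2n}$, where $n>1$ is a power of the prime $p$. We write $\widehat H$ for the sum of the elements of a finite group $H$, and $M_\ell=\Z_\ell\otimes M$ for a prime $\ell$. We have
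$$\Q G=\prod_{i\in I}\mathrm{M}_{n_i}(K_i),$$
with central primitive idempotents $e_i$. Either $n_i=1$ and $K_i=\Q$, in which case we call $i$ \emph{linear}, or $n_i=2$ and $K_i=\Q(\zeta+\zeta^{-1})$ for an $n$th root of unity $\zeta$. The prime $p$ is totally ramified in $K_i$. Let $\OO_i$ be the ring of integers of $K_i$. Let $\OO_{i,p}$ be its $p$-adic completion, with field of fractions $K_{i,p}$, maximal ideal $\pp_i$ and different $\mathfrak D_i$. Put
$$\ff_i=\frac{|G|}{n_i}\,\mathfrak D_i^{-1}.$$
Every $\Q_pG$-module is defined over $\Q$, so every $\Z_pG$-lattice is $M_p$ for some $\Z G$-lattice $M$.

Let $U$ be a lattice for any finite group over $\Z_p$. We denote its endomorphism ring by $E(U)$, and put $A(U)=\Q_p\otimes E(U)$. We denote by $P(U)\subseteq E(U)$ the ideal of endomorphisms that factor through a projective lattice. If $U$ is indecomposable, then $E(U)$ is local.

For a $\Z_pG$-lattice $U$, put $I(U)=\{i\mid e_iU\neq0\}$. For $i\in I(U)$ the algebra $e_iA(U)$ is a matrix algebra over $K_{i,p}$. Taking determinants in these algebras, we define the finite abelian group
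$$D(U)=\prod_{i\in I(U)}\OO_{i,p}^\times\Big/\Big(\det\Aut(U)\cdot\prod_{i\in I(U)}\OO_i^\times\Big).$$
The following criterion is a special case of the theory of Jacobinski \cite{Ja} and Fr\"ohlich \cite{Fr}. Criteria of this kind also underlie \cite{Wi,Sw}.

\begin{lemma}\label{criterion}
\begin{enumerate}
\item $\Z G$ has cancellation if, and only if, $D(U)=0$ for every $\Z_pG$-lattice $U$. It is enough to check this for indecomposable $U$.
\item Suppose that this holds and that every $K_i$ has class number one. If $M,N$ are $\Z G$-lattices with $M_\ell\cong N_\ell$ for all $\ell$, then $M\cong N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphism classes of lattices locally isomorphic to $M$ are the double cosets of $\Aut(\Q\otimes M)$ and $\prod_\ell\Aut(M_\ell)$ in the group of finite adelic automorphisms. The group $\Aut(\Q\otimes M)$ is a product of general linear groups over the $K_i$. By strong approximation for special linear groups, the determinant identifies the set of double cosets with
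$$\Cl(M)=\prod_{i}J(K_i)\Big/\Big(\prod_i K_i^\times\cdot\prod_\ell\det\Aut(M_\ell)\Big),$$
where $i$ runs over $I(M_p)$ and $J(K_i)$ is the group of finite id\`eles.

For $\ell\neq p$ the ring $\Z_\ell G$ is a maximal order, or the product of a maximal order with $\Z_2C_2$. The indecomposable $\Z_2C_2$-lattices have rank one or are free, and $(\Z_2C_2)^\times=\Z_2^\times\times\Z_2^\times$. So $\det\Aut(M_\ell)$ is the full group of local units for $\ell\neq p$. We obtain an exact sequence
$$0\to D(M_p)\to\Cl(M)\to\prod_i\Cl(\OO_i)\to0,$$
which gives Part 2.

If $M\oplus X\cong N\oplus X$, then $N$ is locally isomorphic to $M$, and its class lies in the kernel of $\Cl(M)\to\Cl(M\oplus X)$. This kernel is contained in $D(M_p)$. It equals $D(M_p)$ when $X$ is a maximal order containing $\Z G$, since then $D(M_p\oplus X_p)=0$. Finally, $D(U\oplus U')$ is a quotient of $D(U)\times D(U')$.
\end{proof}

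We also need a well-known duality (see for instance \cite{Th}). Give $A(U)$ the non-degenerate symmetric form $\langle\alpha,\beta\rangle=|G|^{-1}\tr(\alpha\beta)$, where $\tr$ is the trace on the $\Q_p$-space $\Q_pU$. For $Y\subseteq A(U)$, put $Y^\#=\{\alpha\mid\langle\alpha,Y\rangle\subseteq\Z_p\}$.

\begin{lemma}\label{duality}
For every $\Z_pG$-lattice $U$ we have $E(U)^\#=P(U)$.
\end{lemma}

\begin{proof}
By Higman's criterion, $P(U)$ consists of the maps $\sum_{g\in G}gfg^{-1}$ with $f\in\End_{\Z_p}(U)$. Pairing such a map with $\beta\in A(U)$ gives $\tr(f\beta)$. This is integral for all $f$ exactly when $\beta U\subseteq U$. So $P(U)^\#=E(U)$, and we dualize again.
\end{proof}

\section{Butler's Correspondence}

Let $H$ be a finite group and let $1=\epsilon_0+\dots+\epsilon_k$ be a decomposition into orthogonal central idempotents of $\Q_pH$. We use the two constructions of \cite{BuA} and \cite[\S3]{MS} without requiring the idempotents to be primitive.

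\begin{itemize}
\item \textbf{From a lattice to a diagram.} Given a $\Z_pH$-lattice $U$, put
$$U_*=\bigoplus_j\epsilon_jU,\qquad V=U_*/U,\qquad V_{(j)}=(\epsilon_jU+U)/U.$$
The \emph{diagram} of $U$ is $(V;V_{(0)},\dots,V_{(k)})$. An automorphism of $U$ induces automorphisms of each $\epsilon_jU$ and of $V$. These are compatible with the maps $\epsilon_jU\to V$, so each $V_{(j)}$ is preserved.

\item \textbf{From a diagram to a lattice.} Let $V$ be a finite module. For each $j$ let $F_{(j)}\to V$ be a homomorphism from a lattice on which $\epsilon_j$ acts as the identity, with image $V_{(j)}$. Suppose that any $k$ of the $V_{(j)}$ have sum $V$. Then the kernel $U$ of $\bigoplus_jF_{(j)}\to V$ satisfies $\epsilon_jU=F_{(j)}$, and its diagram is $(V;V_{(0)},\dots,V_{(k)})$.
\end{itemize}

The next fact is the starting point of Butler's treatment of the Klein four group.

\begin{lemma}[\cite{BuK}]\label{butler}
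Let $H=C_2\times C_2$, with the four primitive idempotents of $\Q_2H$. If the $\Z_2H$-lattice $L$ has no non-zero free summand, then $2L_*\subseteq L$.
\end{lemma}

\begin{proof}
Suppose that $\widehat Hx\notin2L$ for some $x\in L$. Since $\widehat H$ spans the socle of $\F_2H$, the map $\Z_2H\to L$ sending $1$ to $x$ is injective modulo $2$. It is therefore a pure embedding of a free lattice, and so it splits, a contradiction. Hence $\widehat HL\subseteq2L$. As $4\epsilon_j\equiv\widehat H$ modulo $2\Z_2H$, we get $4\epsilon_jL\subseteq2L$.
\end{proof}

\section{Characterizations using diagrams}

We first convert a character of $D(U)$ into an endomorphism of $U$. Such a character is a product $\psi=\prod\psi_i$, where $\psi_i$ is a character of $\OO_{i,p}^\times$ trivial on $\OO_i^\times$. We put
$$S=\{i\in I(U)\mid\psi_i\neq1\}.$$
For $i\in S$, let $\pp_i^{c_i}$ be the conductor of $\psi_i$. If $\psi$ has order $p$, then every $c_i\geqslant2$.

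\begin{theorem}\label{eta}
Let $U$ be an indecomposable $\Z_pG$-lattice and $\psi$ a character of $D(U)$ of order $p$. For each $i\in S$ let $\EE_i$ be a maximal order in $e_iA(U)$. Then there are generators $a_i$ of the fractional ideals $\ff_i\pp_i^{-c_i}$ and an endomorphism $\eta\in P(U)$ such that
$$\eta\in\sum_{i\in S}a_i(e_i+\pp_i\EE_i).$$
Each $a_i$ lies in $\OO_{i,p}$. If some $a_i$ is a unit, then $\eta$ is an automorphism and $U$ is projective.
\end{theorem}

\begin{proof}
Fix an embedding $\mathbf e:\Q_p/\Z_p\to\mathbb C^\times$. As $c_i\geqslant2$, the map $x\mapsto\psi_i(1+x)$ is a non-trivial additive character of $\pp_i^{c_i-1}/\pp_i^{c_i}$. It therefore has the form
$$x\mapsto\mathbf e\Big(\frac{n_i}{|G|}\Tr_{K_{i,p}/\Q_p}(a_ix)\Big)$$
for a generator $a_i$ of $\ff_i\pp_i^{-c_i}$. Put $a=\sum_{i\in S}a_ie_i$ and
$$J=\bigoplus_{i\in S}\pp_i^{c_i-1}\EE_i\ \oplus\ \bigoplus_{i\notin S}e_iA(U).$$

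Write $\mathrm{trd}$ for the matrix trace of $e_iA(U)$, so that $\tr=n_i\Tr_{K_{i,p}/\Q_p}\circ\,\mathrm{trd}$ on this component. For $\phi_i\in\pp_i^{c_i-1}\EE_i$ we have $\det(1+\phi_i)\equiv1+\mathrm{trd}(\phi_i)$ modulo $\pp_i^{c_i}$. An element $\phi\in E(U)\cap J$ is a non-unit of the local ring $E(U)$, so $1+\phi\in\Aut(U)$. Thus
$$1=\psi(\det(1+\phi))=\mathbf e(\langle a,\phi\rangle).$$
By Lemma \ref{duality}, it follows that
$$a\in(E(U)\cap J)^\#=P(U)+J^\#.$$
The dual of $\EE_i$ inside $e_iA(U)$ is $\ff_i\EE_i$, so $J^\#=\bigoplus_{i\in S}a_i\pp_i\EE_i$. This gives $\eta$.

The eigenvalues of $\eta$ on $e_i\Q_pU$ have the same valuation as $a_i$, so $a_i$ is integral. If $a_i$ is a unit, then the powers of $\eta$ do not tend to zero, so $\eta$ is not in the radical of $E(U)$. It is then an automorphism that factors through a projective lattice, and so $U$ is projective.
\end{proof}

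\begin{lemma}\label{reduction}
Let $n=p^3$ with $p\in\{2,3\}$, and put $Z=\langle r^p\rangle$. Let $U$ be an indecomposable $\Z_pG$-lattice with $D(U)\neq0$. Then $D(U)$ has a character $\psi$ of order $p$. Put $L=\big(\sum_{i\in S}e_i\big)U$, and for $i\in S$ choose maximal orders $\EE_i\supseteq e_iE(L)$. Then:
\begin{enumerate}
\item $Z$ acts trivially on $L$. For $i\in S$ we have $K_i=\Q$, and $\psi_i$ is an even character of conductor $8$ if $p=2$, and of conductor $9$ if $p=3$.
\item There is $\eta\in P(U)$ lying in $\sum_{i\in S}\pm p(e_i+p\EE_i)$, for suitable signs.
\item $\psi(\det(1+\eta\phi))=1$ for every $\phi\in E(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $D(U)$ is a $p$-group, because $\F_p^\times=\{\pm1\}$. So $\psi$ exists, and we take $\eta$ from Theorem \ref{eta}. If $i\in S$ and $K_i=\Q$, then $\psi_i$ is even of order $p$, so its conductor is as stated. In particular $a_i$ has valuation $1$ when $i\in S$ is linear.

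Every non-zero projective $\Z_pG$-lattice has a linear component. On a linear component of $U$, the map $\eta$ is zero or has non-unit eigenvalues. The last assertion of Theorem \ref{eta} therefore shows that no $a_i$ is a unit. Hence
$$\ff_i\subsetneq\pp_i^{c_i}\qquad\text{for all }i\in S.\eqno(*)$$

Let $p=2$. For the component $\mathrm M_2(\Q)$ we have $\ff_i=8\Z_2$, so $(*)$ excludes it from $S$. For $K_i=\Q(\sqrt2)$ we have $\ff_i=\pp_i^3$. The units $1+\sqrt2$ and $-1$ generate $(\OO_{i,p}/\pp_i^3)^\times$, so $\psi_i\neq1$ would force $c_i\geqslant4$, contrary to $(*)$. Only the four linear components remain.

Let $p=3$. The two fields $K_i\neq\Q$ have degrees $3$ and $9$ and discriminants $3^4$ and $3^{22}$. In both cases $\ff_i=\pp_i^5$. The element $\pi=2-\zeta-\zeta^{-1}$ generates $\pp_i$, and $1-\pi$ and $\pi-2$ are cyclotomic units. Since $3\in\pp_i^3$, we have
$$(1-\pi)(\pi-2)\equiv1-\pi^2\pmod{\pp_i^3},\qquad(1-\pi)^3\equiv1-\pi^3\pmod{\pp_i^4}.$$
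These two units, together with $1-\pi$ and $-1$, generate $(\OO_{i,p}/\pp_i^4)^\times$. So $\psi_i\neq1$ would force $c_i\geqslant5$, contrary to $(*)$. Only the three components of $G/Z\cong D_6$ remain, and for each of them $\ff_i=27\Z_3$.

In both cases every $a_i$ is $p$ times a unit, which proves Parts 1 and 2. For Part 3, extend $\phi$ by zero on the components outside $S$. Then
$$\eta\phi U\subseteq\eta L=\eta U\subseteq U,$$
so $\eta\phi\in E(U)$. It lies in $\sum_{i\in S}p\EE_i$, so it is a non-unit and $1+\eta\phi\in\Aut(U)$.
\end{proof}

We now study the restriction of such an $\eta$ to $Z$. For $p=2$ it forces part of the diagram to split.

\begin{theorem}\label{swap}
Let $Z=\langle z\rangle$ have order $4$. Let $\epsilon_0,\epsilon_1,\epsilon_2$ be the idempotents of $\Q_2Z$ belonging to the factors $z-1$, $z+1$, $z^2+1$. Let $U$ be a $\Z_2Z$-lattice with diagram $(V;V_{(0)},V_{(1)},V_{(2)})$, and put $L=\epsilon_0U$. Suppose that $2u\epsilon_0\in P(U)$ for some $u\in\Aut(L)$. Then
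$$L/2L=V_{(0)}=(V_{(0)}\cap V_{(1)})\oplus(V_{(0)}\cap V_{(2)}),$$
and $u$ interchanges the two summands.
\end{theorem}

\begin{proof}
Put $U_1=U\cap\ker\epsilon_2$, $U_2=U\cap\ker\epsilon_1$ and $L_j=\epsilon_0U_j$. Directly from the definitions,
$$V_{(0)}=L/U^Z,\qquad V_{(0)}\cap V_{(j)}=L_j/U^Z\quad(j=1,2).$$
Write $\eta=2u\epsilon_0=\beta\alpha$, where $\alpha:U\to F$ and $\beta:F\to U$ are homomorphisms and $F$ is free.

We have $2L=\eta U\subseteq U^Z$. Conversely, if $x\in U^Z$ then $\alpha x=\widehat Zy$ for some $y\in F$. Then $2ux=4\epsilon_0\beta y\in4L$, so $x\in2L$. Thus $U^Z=2L$.

Let $x\in U$. Since $2\epsilon_0x\in U$, we have $2\epsilon_0\alpha x\in F$, so the coordinates of $\alpha x$ have even augmentation. The elements of even augmentation form the ideal of $\Z_2Z$ generated by $1+z$ and $1+z^2$. We may therefore write
$$\alpha x=(1+z)y_1+(1+z^2)y_2,\qquad y_1,y_2\in F.$$
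Put $w_j=\beta y_j$, so that $\eta x=(1+z)w_1+(1+z^2)w_2$. Applying $\epsilon_2$, $\epsilon_1$ and $\epsilon_0$ in turn gives
$$w_1\in U_1,\qquad w_2\in U_2,\qquad u\epsilon_0x=\epsilon_0w_1+\epsilon_0w_2.$$
Hence $L=uL=L_1+L_2$. If $x\in U_1$, then $\alpha x\in F\cap\ker\epsilon_2=(1+z^2)F$, so we may take $y_1=0$. If $x\in U_2$, then $\alpha x\in F\cap\ker\epsilon_1=(1+z)F$, so we may take $y_2=0$. Hence $uL_1\subseteq L_2$ and $uL_2\subseteq L_1$.

It remains to show that $L_1\cap L_2\subseteq2L$. Let $v=\epsilon_0x_1=\epsilon_0x_2$ with $x_j\in U_j$. Write
$$\alpha x_2=(1+z)y_1,\qquad\alpha x_1=(1+z^2)y_2,\qquad w_j=\beta y_j.$$
As above, $w_j\in U_j$ and $\epsilon_0w_j=uv$. Also $2\epsilon_0y_1=\alpha v=2\epsilon_0y_2$, so $y_1-y_2=(1-z)y$ for some $y\in F$. With $w=\beta y$ we get $w_1-w_2=(1-z)w$, and hence $\epsilon_1w_1=2\epsilon_1w$. The element $w_1-(1+z^2)w$ is thus killed by $\epsilon_1$ and $\epsilon_2$, so it lies in $U^Z=2L$. Applying $\epsilon_0$ gives $uv-2\epsilon_0w\in2L$, and so $v\in2L$.
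\end{proof}

For odd $p$ the corresponding symmetry appears in the eigenvalues of $\eta$. We detect it by lifting to a matrix factorization in the sense of Eisenbud \cite{Ei}. Congruences between eigenvalues are taken modulo the maximal ideal of the integral closure of $\Z_p$ in $\overline{\Q}_p$.

\begin{lemma}\label{signs}
Let $p$ be odd, let $Z=\langle z\rangle$ have order $p^2$, and put $\epsilon_0=\widehat Z/p^2$. Let $U$ be a $\Z_pZ$-lattice and let $\eta=\epsilon_0\eta\in P(U)$. Suppose that every non-zero eigenvalue of $\eta/p$ is congruent to $1$ or to $-1$. Then, counted with multiplicity, the two signs occur equally often.
\end{lemma}

\begin{proof}
Write $\eta=\beta\alpha$, factoring through $(\Z_pZ)^k$, and put $\gamma=\alpha\beta\in\mathrm M_k(\Z_pZ)$. Then $\gamma^2=\alpha\eta\beta=\epsilon_0\gamma^2$, so the entries of $\gamma^2$ are multiples of $\widehat Z$. Put
$$\Sigma=\Z_p[[t]],\qquad g=\frac{(1+t)^{p^2}-1}{t},$$
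and identify $\Z_pZ$ with $\Sigma/(tg)$ by $z=1+t$. Lift $\gamma$ to $\Gamma\in\mathrm M_k(\Sigma)$. Then $\Gamma^2=gB$ for a matrix $B\in\mathrm M_k(\Sigma)$ commuting with $\Gamma$.

The non-zero eigenvalues of $\Gamma(0)$ are those of $\eta$, with the same multiplicities. Since $g(0)=p^2$, every eigenvalue of $B(0)=(\Gamma(0)/p)^2$ is zero or congruent to $1$. By Hensel's lemma, $\Sigma^k=Y_0\oplus Y_1$ with both summands free and $\Gamma$-stable, where $B$ is topologically nilpotent on $Y_0$ and $B-1$ is topologically nilpotent on $Y_1$. At $t=0$, the summand $Y_1$ accounts for exactly the non-zero eigenvalues.

As $p$ is odd, the binomial series defines $B^{1/2}$ on $Y_1$. The endomorphism $\Gamma_1=\Gamma B^{-1/2}$ of $Y_1$ satisfies $\Gamma_1^2=g$. Now $g$ is a product of two distinct Eisenstein polynomials, so it is not a square in the field of fractions of the factorial ring $\Sigma$. Hence the characteristic polynomial of $\Gamma_1$ is a power of $X^2-g$. So $\Gamma_1(0)/p$ has the eigenvalues $1$ and $-1$ equally often. On $Y_1/tY_1$, the map $\Gamma(0)/p$ is the product of $\Gamma_1(0)/p$ with the commuting map $B^{1/2}(0)$, whose eigenvalues are all congruent to $1$. The lemma follows.
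\end{proof}

\section{The groups $D_{16}$, $D_{54}$ and $D_{2p}$}

\begin{theorem}\label{D16}
If $G=D_{16}$, then $D(U)=0$ for every $\Z_2G$-lattice $U$.
\end{theorem}

\begin{proof}
Suppose that $U$ is indecomposable and $D(U)\neq0$. Use the notation of Lemma \ref{reduction}, with $\EE_i=\End_{\Z_2}(e_iL)$. Thus $L$ is a non-zero lattice over $\Lambda=\Z_2[G/Z]$, where $G/Z\cong C_2\times C_2$, and
$$\eta\in\sum_{i\in S}2(e_i+2\EE_i).$$
Each $\psi_i$ with $i\in S$ is the character with kernel $\{x\in\Z_2^\times\mid x\equiv\pm1\bmod8\}$. Let $\mm$ be the maximal ideal of $\Lambda$.

\medskip\noindent\emph{Step 1: $L$ is free over $\Lambda$.} Write $L=F\oplus L'$, where $F$ is free and $L'$ has no non-zero free summand. Suppose that $e_iL'\neq0$ for some $i$, which must lie in $S$. Choose an idempotent $\theta\in\EE_i$ of rank one with image in $e_iL'$, and extend it by zero on the other components. By Lemma \ref{butler}, $2\theta\in E(L)$. But $2\eta\theta\in4\theta+8\EE_i$. So $\det(1+2\eta\theta)$ is congruent to $5$ modulo $8$ in the component $i$, and equals $1$ in the others. This contradicts Part 3 of Lemma \ref{reduction}.

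Hence $L\cong\Lambda^m$ with $m>0$. In particular $S$ consists of all four linear components, and $L=\epsilon_0U$ for $\epsilon_0=\widehat Z/4$.

\medskip\noindent\emph{Step 2: $\eta=2u\epsilon_0$, where $u\in\Aut(L)$ acts as the identity on $L/\mm L$.} Identify $E(L)$ with $\mathrm M_m(\Lambda)$ and $\bigoplus_{i\in S}\EE_i$ with $\mathrm M_m(\Lambda_*)$, where $\Lambda_*=\bigoplus_{i\in S}\Z_2e_i$. The $(j,k)$ entry of $\eta$ has the form
$$\eta_{jk}=2\delta_{jk}+w,\qquad w=\sum_{i\in S}4w_ie_i,\quad w_i\in\Z_2.$$
Let $\phi$ be the matrix unit in position $(k,j)$, so that $\det(1+\eta\phi)=1+\eta_{jk}$. The product of the four components of this element is
$$\prod_{i\in S}(1+2\delta_{jk}+4w_i)\equiv1+4\sum_{i\in S}w_i\pmod8.$$
By Part 3 of Lemma \ref{reduction}, $\sum w_i$ is even. The four elements $4e_i$ lie in $\Lambda$ and are congruent to one another modulo $2\Lambda$, so $w\in2\Lambda$. Therefore $w/2\in\Lambda\cap2\Lambda_*\subseteq\mm$. Thus $u=\eta/2$ lies in $1+\mathrm M_m(\mm)$, as claimed.

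\medskip\noindent\emph{Step 3: the contradiction.} Projective $\Z_2G$-lattices are free over $Z$, so Theorem \ref{swap} applies to the restriction of $U$ to $Z$. It gives $L/2L=W_1\oplus W_2$, where $W_j=V_{(0)}\cap V_{(j)}$ and $u$ interchanges $W_1$ and $W_2$. The idempotents $\epsilon_0,\epsilon_1,\epsilon_2$ are central in $\Q_2G$, so $W_1$ and $W_2$ are $\Lambda$-submodules. Consequently
$$L/\mm L=W_1/\mm W_1\oplus W_2/\mm W_2,$$
and $u$ interchanges these summands too. By Step 2, $u$ is the identity on $L/\mm L$, so both summands are zero. Nakayama's lemma gives $L=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have already noted that $M\mapsto M_2$ is surjective on isomorphism classes. Suppose that $M_2\cong N_2$. Then $M$ and $N$ have the same character, so $M_\ell\cong N_\ell$ for all odd $\ell$. The fields $\Q$ and $\Q(\sqrt2)$ have class number one, so $M\cong N$ by Theorem \ref{D16} and Lemma \ref{criterion}. The bijection respects direct sums, and so it transfers the Krull--Schmidt theorem from $\Z_2G$ to $\Z G$.
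\end{proof}

For odd $p$ we use the following result of Lee \cite{Le}: every indecomposable $\Z_pD_{2p}$-lattice is either irreducible (that is, spans a simple $\Q_pD_{2p}$-module) or projective. In the latter case it spans the sum of one linear module and the simple module of dimension $p-1$.

\begin{theorem}\label{D54}
If $n=27$ or $n$ is an odd prime, then $D(U)=0$ for every $\Z_pG$-lattice $U$.
\end{theorem}

\begin{proof}
Suppose that $U$ is indecomposable and $D(U)\neq0$.

Let $n=27$ and use the notation of Lemma \ref{reduction}, so that $L$ is a non-zero $\Z_3D_6$-lattice. Suppose that $\theta\in E(L)$ projects onto an irreducible summand, belonging to the component $i$. Then $\det(1+\eta\theta)$ is congruent to $1\pm3$ modulo $9$ in that component, and equals $1$ in the others. This contradicts Part 3 of Lemma \ref{reduction}. So $L$ is projective over $\Z_3D_6$, and the non-linear component accounts for two thirds of its rank. The eigenvalues of $\eta/3$ on $L$ are all congruent to $\pm1$, with a constant sign on each component, and $\eta$ vanishes on the other components of $U$. One sign therefore occurs more often than the other, contrary to Lemma \ref{signs}.

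Let $n=p$, and let $\psi$ be a character of $D(U)$ of prime order. Here $\ff_i=\pp_i$ for every $i$, so the order of $\psi$ is not $p$, by the integrality assertion of Theorem \ref{eta}. Hence each $\psi_i$ factors through $\F_p^\times$. The units $(\zeta^k-\zeta^{-k})/(\zeta-\zeta^{-1})$ are congruent to $k$ for $0<k<p$, so $\psi_i$ is trivial on the non-linear component. By Lee's result $U$ has at most one linear component, and it has rank one. Scalar automorphisms now show that $\psi=1$, a contradiction.
\end{proof}

\section{Examples for odd $p$}

The lattices with $D(U)\neq0$ are obtained by writing down their diagrams.

\begin{example}\label{odd}
Let $q\geqslant5$ be a power of the odd prime $p$, let $n=q^2$, and put $C=\langle r\rangle$. Regard $T=\Z_pC/(\widehat C)$ as a $\Z_pG$-lattice, with $s$ acting as the ring automorphism $r\mapsto r^{-1}$. Superscripts $\pm$ denote the eigenspaces of $s$. The element $\delta=r-r^{-1}$ is not a zero divisor in $T$, and it generates the same ideal as $r-1$. We have
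$$T^-=\delta T^+,\qquad T^+/\delta^2T^+=T/\delta T=\Z/q^2\Z.$$
Put $X=qT+\delta T$ and $V=X/\delta X$. Then $X^+=qT^++\delta^2T^+$ and $X^-=\delta T^+$. So $C$ acts trivially on $V$, and
$$V^+=X^+/\delta^2T^+\cong\Z/q\Z,\qquad V^-\cong T^+/X^+\cong\Z/q\Z.$$
Use the idempotents $\epsilon_0=\widehat C/n$ and $\epsilon_1=1-\epsilon_0$. Let $F_{(0)}$ be the direct sum of the two lattices of rank one, mapping onto $V^+\oplus V^-$, and let $F_{(1)}=X$. Let $U$ be the lattice with diagram $(V;V,V)$ given by these data.

An endomorphism of $X$ is multiplication by an element $\lambda\in\Q_pT^+$. It preserves $X^-=\delta T^+$, so $\lambda\in T^+$, and therefore it acts on $V$ as a scalar. It follows that each automorphism of $U$ acts on the two summands of $F_{(0)}$ by scalars that are congruent modulo $q$. Taking the ratio of the two linear components gives a surjection
$$D(U)\to(\Z/q\Z)^\times/\{\pm1\},$$
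and the target is non-trivial.
\end{example}

\section{Example for $D_{32}$}

\begin{example}\label{even}
Let $G=D_{32}$. Put $\Lambda=\Z_2[G/\langle r^2\rangle]$, $\overline\Lambda=\Lambda/2\Lambda$ and $V=\overline\Lambda^{\,2}$. Use the central idempotents belonging to the factors $r^2-1$, $r^2+1$, $r^4+1$, $r^8+1$ of $r^{16}-1$. Put
$$F_{(0)}=\Lambda^2,\qquad F_{(j)}=\Z_2G/(r^{2^j}+1)\quad(j=1,2,3).$$
Map $F_{(0)}$ onto $V$ by reduction modulo $2$, and map the other three lattices onto
$$V_{(1)}=\overline\Lambda(1,0),\qquad V_{(2)}=\overline\Lambda(0,1),\qquad V_{(3)}=\overline\Lambda(1,1).$$
Let $U$ be the corresponding lattice.

An automorphism of $U$ preserves these three submodules, so it acts on $V$ as multiplication by a unit $\lambda\in\overline\Lambda$. Every unit of $\overline\Lambda$ has square $1$. The determinant of the automorphism on $F_{(0)}$ therefore has the form $1+2x$ with $x\in\Lambda$. The values $x_1,\dots,x_4$ of the linear characters at $x$ have the same parity, and their sum is divisible by $4$. Hence
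$$\prod_j(1+2x_j)\equiv1+2\sum_jx_j+4\sum_{j<k}x_jx_k\equiv1\pmod8.$$
Multiplying the four linear components gives a surjection $D(U)\to(\Z/8\Z)^\times/\{\pm1\}$, so $D(U)\neq0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{cancel}]
Cancellation passes from a group to its quotients. By Lemma \ref{criterion} and Theorems \ref{D16} and \ref{D54}, it holds when $n$ divides $8$ or $27$, and when $n$ is an odd prime. Every other prime power is divisible by $16$, by $81$, or by $p^2$ for a prime $p\geqslant5$. Cancellation then fails, by Example \ref{even} in the first case, and by Example \ref{odd} with $q=9$ or $q=p$ in the other two.
\end{proof}

\end{document}
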